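\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fz}{\mathfrak z}
\newcommand{\rA}{\mathsf A}
\newcommand{\rB}{\mathsf B}
\newcommand{\rC}{\mathsf C}
\newcommand{\rD}{\mathsf D}
\newcommand{\rE}{\mathsf E}
\newcommand{\rF}{\mathsf F}
\newcommand{\rG}{\mathsf G}
\DeclareMathOperator{\SL}{SL}
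\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Graded rings of integral Jacobi forms of lattice index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the bigraded ring of Weyl invariant weak Jacobi forms with integral Fourier coefficients is finitely generated over $\ZZ$ for every root system. For an irreducible root system other than $\rE_8$, Wirthm\"uller's theorem holds over a subring of $\QQ$ exactly when $6$ is invertible in it. We also prove finite generation over $\ZZ$ for all even lattices of rank at most four, for all zonotopal lattices, and for orthogonal sums of these lattices and root lattices.
\end{abstract}
\maketitle

\section{Introduction: integral Jacobi forms in several variables}

A partition function which counts states has integral Fourier coefficients. In the presence of a symmetry group of rank $n$ it depends on $n$ elliptic variables, and it is often expressed through Weyl invariant weak Jacobi forms (see \cite{Sak17}, \cite{Sak24} and the references there). Integral Jacobi forms in several variables also serve as input for Borcherds products. This leads to the study of the bigraded ring $J(L)$ of weak Jacobi forms with integral Fourier coefficients for an even positive definite lattice $L$, and of its invariants $J(L)^G$ under a group of isometries $G$.

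\smallskip

{\bf Example.} Let $L=\rA_1$ and $W=\{\pm1\}$. Then $J(L)^W$ consists of the integral weak Jacobi forms of even weight in the sense of \cite{EZ85}. The main theorem of Gritsenko and Wang \cite{GW20} gives fourteen generators of this ring and shows that
$$
J(\rA_1)^W[1/6]=\ZZ[1/6][E_4,E_6,\phi_{0,1},\phi_{-2,1}].
$$

In higher rank, the structure theorems that we know of in the literature are over $\CC$. Wirthm\"uller \cite{Wir92} proved that the Weyl invariant ring of an irreducible root system other than $\rE_8$ is a polynomial algebra (see also \cite{Wan20}). Sakai \cite{Sak24} identified the ring for $\rE_8$ with the joint covariants of a binary quartic and sextic, and deduced its finite generation. Wang and Williams \cite{WW21} proved finite generation in rank two and treated orthogonal sums. These results do not imply finite generation over $\ZZ$, since congruences between Fourier expansions could produce new generators in arbitrarily large index.

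We extend the finite generation theorem of \cite{GW20}, and its description of the ring over $\ZZ[1/6]$, as follows.

\begin{enumerate}
\item \emph{Let $L$ be an orthogonal sum of rescaled root lattices, lattices of rank at most $4$ and zonotopal lattices. Then $J(L)^G$ is finitely generated over $\ZZ$ for every $G\subset \mathrm O(L)$} (Theorem \ref{th:main}). This includes the Weyl invariant ring of every root system, reducible or not.
\item \emph{For an irreducible root system of rank $n$ other than $\rE_8$,
$$
J(L)^W[1/6]=\ZZ[1/6][E_4,E_6,\phi_0,\dots,\phi_n]
$$
is a polynomial algebra, and it is always necessary to invert both $2$ and $3$} (Theorem \ref{th:W}). Thus the larger primes dividing $|W|$ or $\det L$ play no role.
\end{enumerate}

For the types $\rA$, $\rB$, $\rD$, $\rE$ we determine $J(L)^W$ as the ring of invariants of an explicit group of substitutions in a polynomial ring over $\ZZ$ (Theorem \ref{th:inv}). We do not give minimal lists of generators. In \S\ref{Sec:4} we show that for $\rA_n$ any such list has at least $2^{[n/2]}-1$ members, although $n+3$ generators suffice over $\ZZ[1/6]$. We also prove there that the weakly holomorphic ring is finitely generated for every lattice.

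The proofs use the Weierstrass cubic over $\ZZ$, including its nodal and cuspidal fibres. Several ingredients are known. Jacobi forms were treated as algebraic sections over $\ZZ$ by Kramer \cite{Kra95} and by Bauer and Meier \cite{BM25}. The description of Looijenga's quotients \cite{Loo76} by linear systems and del Pezzo surfaces can be found in \cite{FMW97}, and \cite{FM01} extends these quotients to singular complex cubics. Rains \cite{Rai23} uses del Pezzo surfaces for smooth curves in every characteristic. For the types $\rE_n$, the relation between the equations of these surfaces and complex Jacobi forms is worked out in \cite{Sak17}, \cite{Sak24}. The additional task here is to control the cuspidal fibre at every prime.

\section{Jacobi forms of lattice index and the Weierstrass cubic}

\subsection{Definition of Jacobi forms}
Let $L$ be an even positive definite lattice of rank $n$. We view vectors of the dual lattice $L^*$ as linear forms in $\fz\in L\otimes\CC$, and put $q=e^{2\pi i\tau}$, $\zeta^\ell=e^{2\pi i\ell(\fz)}$.

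\begin{definition}
A \emph{weak Jacobi form} of weight $k\in\ZZ$ and index $t\in\ZZ_{\ge0}$ for $L$ is a holomorphic function
$\phi=\sum_{m\ge0,\,\ell\in L^*}f(m,\ell)q^m\zeta^\ell$ on $\HH\times(L\otimes\CC)$ such that
\begin{align*}
\phi\Bigl(\frac{a\tau+b}{c\tau+d},\frac{\fz}{c\tau+d}\Bigr)&=(c\tau+d)^k e^{\pi i t\frac{c(\fz,\fz)}{c\tau+d}}\phi(\tau,\fz),\\
\phi(\tau,\fz+\lambda\tau+\mu)&=e^{-\pi i t((\lambda,\lambda)\tau+2(\lambda,\fz))}\phi(\tau,\fz)
\end{align*}
for all $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\ZZ)$ and $\lambda,\mu\in L$. The forms with all $f(m,\ell)\in\ZZ$ make up the bigraded ring $J(L)$. The ring of integral \emph{weakly holomorphic} forms is $J(L)[1/\Delta]$, where $\Delta=\eta^{24}$.
\end{definition}

We need the following functions of one elliptic variable (see \cite{GW20}). The first is
$$
\phi_{-1,\frac12}=\frac{\vartheta}{\eta^3}=(\zeta^{1/2}-\zeta^{-1/2})\prod_{m\ge1}\frac{(1-q^m\zeta)(1-q^m\zeta^{-1})}{(1-q^m)^2}.
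$$
The others are the integral forms $\phi_{0,1}=\zeta+10+\zeta^{-1}+O(q)$, $\phi_{0,3}=\vartheta(2z)^2/\vartheta(z)^2$ and $\phi_{0,4}=\vartheta(3z)/\vartheta(z)$. They have weight $0$, and their values at $z=0$ are $12$, $4$ and $3$.

\subsection{Weyl invariant forms over $\CC$}\label{Sec:2.2}
Let $R$ be an irreducible root system with Weyl group $W$. If $R$ is simply laced, $L$ is its root lattice. For $\rB_n$, $\rC_n$, $\rG_2$, $\rF_4$ one takes $L=n\rA_1$, $\rD_n$, $\rA_2$, $\rD_4$ respectively.

\begin{theorem}[\cite{Wir92}]\label{th:Wir}
If $R\ne\rE_8$, the complex $W$-invariant weak Jacobi forms form a polynomial algebra over $\CC[E_4,E_6]$ on $n+1$ forms of positive index. One of them has weight $0$ and index $1$. The others have negative weight.
\end{theorem}

For fixed $\tau$, the theta functions of index $t>0$ have a basis indexed by $L^*/tL$ and permuted by $W$. Counting orbits shows that the $W$-invariant theta functions have the Hilbert series of a polynomial ring with generators of degrees $m_0,\dots,m_n$ (see \cite{Loo76}). For $\rA_n$ and $\rB_n$ all $m_i$ equal $1$. For $\rD_n$ four of them equal $1$ and the others equal $2$. For $\rE_6$, $\rE_7$, $\rE_8$ they are
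$$
(1,1,1,2,2,2,3),\quad(1,1,2,2,2,3,3,4),\quad(1,2,2,3,3,4,4,5,6).
$$
If $R$ is simply laced, $W$ acts trivially on $L^*/L$, so every theta function of index $1$ is $W$-invariant.

\subsection{Jacobi forms as sections over $\ZZ$}
Put $A=\ZZ[a_1,a_2,a_3,a_4,a_6]$ and $B=\Spec A$, and let $K$ be the fraction field of $A$. Let $C\to B$ be the projective cubic
$$
y^2+(a_1x+a_3)y=g(x),\qquad g(x)=x^3+a_2x^2+a_4x+a_6,
$$
with its section $o$ at infinity. Its smooth locus $E$ is a group scheme, and $E=\Pic^0_{C/B}$ by Abel's theorem (see \cite[II.2]{DR73}). Let $U$ be the group of substitutions
$$
x\mapsto x+e_2,\qquad y\mapsto y+e_1x+e_3.
$$
The group $\GG_m$ acts with weights $i,i,2,3$ on $a_i,e_i,x,y$. We identify $E_4$, $-E_6$, $\Delta$ with the usual invariants $c_4,c_6,\Delta\in A^U$. Over an algebraically closed field, the locus $E_4=\Delta=0$ is the $U$-orbit of $y^2=x^3$ and has codimension two in $B$.

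Let $X=X(L)=E\otimes L\cong E^n$. It is smooth over $B$ with geometrically integral fibres, and $A$ is factorial. Hence $\cO(X)=A$ and $\Pic X=\Pic X_K$. Each $v\in L^*$ defines a homomorphism $v\colon X\to E$. By the theorem of the cube on $X_K$, the class of $\bigotimes_v v^*\cO(o)^{c_v}$ depends only on the quadratic form $\sum c_vv^2$.

Write $(\fz,\fz)=\sum c_vv(\fz)^2$ with $c_v\in\ZZ$ and primitive $v\in L^*$, and set
$$
D=\sum c_v\,v^{-1}(o),\qquad \cL=\cO(D),\qquad \Theta=\prod\phi_{-1,\frac12}(\tau,v(\fz))^{c_v}.
$$
The meromorphic function $\Theta$ has index $1$ and weight $-\sum c_v$. The divisor $D$ is stable under $U\rtimes\GG_m$, so this group acts on $\cL$. We normalise the action so that the rational section $1$ has the weight of $\Theta$. There is a unique action of $\mathrm O(L)$ on $\cL$ which is trivial along the zero section. Let $T\to X$ be the $\GG_m$-torsor of generators of $\cL^{-1}$, and put
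$$
\cR(L)=\cO(T)=\bigoplus_{t\ge0}H^0(X,\cL^t).
$$
This is a normal domain whose fraction field is the function field of $T$.

\begin{proposition}\label{pr:alg}
There is an $\mathrm O(L)$-equivariant isomorphism of bigraded rings $\cR(L)^U\cong J(L)$. Moreover, $J(L)\otimes\CC$ is the ring of all weak Jacobi forms for $L$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be $\ZZ$ or a field. A section of $\cL^t$ on $X_\Lambda$ is a rational function $f$ with $\operatorname{div}f\ge-tD$. Pull it back to the Tate cubic over $\Lambda[[q]]$. Modulo any power of $q$, the smooth locus of this cubic is $\GG_m$ (see \cite[VII.1]{DR73}), and $\Theta$ is an equation of $D$. We obtain an expansion $f\Theta^t\in\Lambda[L^*][[q]]$.

If $\Lambda$ is a field, the $U\rtimes\GG_m$-orbit of the Tate cubic is dense in $B_\Lambda$, because its $j$-invariant is transcendental. So a $U$-invariant section of given weight is determined by its expansion. For $\Lambda=\CC$ the expansion is a weak Jacobi form. The two actions of $\mathrm O(L)$ agree, since both are trivial over $\fz=0$.

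Conversely, let $\phi$ be a complex weak Jacobi form of index $t$. Over $\CC$ the locus $a_1=a_2=a_3=0$ is a slice for $U$. Hence the sections of $\cL^t$ on the generic fibre have a basis of $U$-invariant homogeneous global sections. If $\phi_i$ are their expansions, then $\phi=\sum g_i(\tau)\phi_i$ with $g_i$ modular and meromorphic on $\HH$. Cramer's rule, applied to the coefficients of the $\zeta^\ell$, shows that the $g_i$ are meromorphic at infinity. So $f=\phi/\Theta^t$ is a $U$-invariant rational section, and it is regular over $\Delta\ne0$.

Suppose that $\Delta^mf$ is regular and $m>0$. Its $q^0$-term is zero, so it vanishes over the curve $y^2+xy=x^3$. The orbit of this curve is dense in the prime divisor $\Delta=0$, so $\Delta^{m-1}f$ is regular. Therefore $f$ is regular.

By flat base change, $\cR(L)^U\otimes\CC$ is thus the ring of all weak Jacobi forms, and $J(L)\subset\cR(L)^U\otimes\QQ$. If the expansion of a bihomogeneous element of $\cR(L)^U$ is divisible by $p$, the element vanishes on $X_{\FF_p}$ and is divisible by $p$. This proves the proposition.
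\end{proof}

\subsection{Invariants of groups of substitutions}
We shall often use the finiteness of integral closure in the following form. If a domain with finitely generated fraction field is integral over a finitely generated subring, then it is finite over this subring.

The next lemma is a graded version of the slicing argument of \cite{KM97}. For the action of $U$ on $B$, such finite flat slices are familiar from \cite{Bau08}.

\begin{lemma}\label{le:slice}
Let a group scheme $N$ over $\ZZ$ act on $V=\Spec P$. Assume that $\cO(N)$ and $P$ are polynomial rings in finitely many variables of positive degrees, and that the coaction preserves degrees. Assume also that the origin has finite stabiliser in $N(\overline{\FF}_p)$ for all $p$. Let $S$ be a $P$-algebra with a compatible action of $N$.
\begin{enumerate}
\item[(a)] If $S$ is finitely generated over $\ZZ$, so is $S^N$.
\item[(b)] $S$ is integral over the subring generated by $P$ and $S^N$.
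\item[(c)] The map $V\to\Spec P^N$ is surjective, and its geometric fibres are the orbits.
\end{enumerate}
\end{lemma}

\begin{proof}
The assertions are local on $\Spec\ZZ$. We fix $p$ and allow ourselves to invert an integer prime to $p$. Let $d$ be the relative dimension of $N$. The orbit map $N\to V$ of the origin is homogeneous, and modulo $p$ its fibre over the origin is finite. So there are homogeneous $f_1,\dots,f_d\in P$ of positive degree whose pull-backs form a system of parameters of $\cO(N)/p$. After inverting an integer, the quotient of $\cO(N)$ by these pull-backs is a finite module.

Let $Z=\{f_1=\dots=f_d=0\}\subset V$. The action map $N\times Z\to V$ is isomorphic to the projection
$$
\{(\nu,\xi)\in N\times V: f_1(\nu\xi)=\dots=f_d(\nu\xi)=0\}\longrightarrow V.
$$
It is finite by the graded Nakayama lemma. It is flat, because its source is cut out by $d$ equations in an affine $d$-space over $V$ and its fibres are finite. Since $V$ is connected, it is surjective.

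Put $Z_S=Z\times_V\Spec S$. Then $N\times Z_S\to\Spec S$ is finite, locally free and surjective. Its restriction over $Z_S$ is a finite locally free groupoid on $Z_S$, whose ring of invariants is $S^N$ by faithfully flat descent. For such a groupoid on an affine scheme, the coordinate ring is integral over the invariants, and the geometric fibres of the quotient map are the equivalence classes \cite[Exp.~V, Th\'eor\`eme 4.1]{SGA3}. This gives (c), and (a) follows by the Artin--Tate lemma.

Finally, $S$ embeds in $\cO(N\times Z_S)$. This ring is generated by $\cO(N\times Z)$, which is finite over $P$, and by $\cO(Z_S)$, which is integral over $S^N$. This gives (b).
\end{proof}

The lemma applies to $U$ acting on $B$. Indeed, a substitution preserving $y^2=x^3$ fixes the cusp and its tangent line, so $e_1=e_2=e_3=0$.

\section{$\ZZ$-structure of the rings of weak Jacobi forms}

\subsection{Equations attached to root systems}
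For each of the types $\rA,\rB,\rD,\rE$ we define an affine space $V=\Spec P$ over $B$, whose points are equations $F$, and a group $N$ acting on its fibres.

\smallskip
\emph{Types $\rA_n$ and $\rB_n$.} For $\rA_n$ we take $F\in H^0(C,\cO((n+1)o))$. For $\rB_n$ we take polynomials $F(x)$ of degree at most $n$. The group $N$ is trivial, and the coefficients of $F$ have index $1$.

\smallskip
\emph{Type $\rD_n$.} Put $i=[n/2]-2$, $j=n-6-i$ and
$$
F_0=y^2+(a_1x+a_3)yz-g(x)z^2.
$$
For $n\ge5$ we take
\begin{equation}\label{eq:D}
F=F_0+u\bigl(l_1(x)y+l_2(x)z\bigr)+u^2l_3(x),
\end{equation}
where $l_1,l_2,l_3$ have degrees at most $j+2$, $i+2$, $n-4$. For $n=4$ we replace the term $x^3z^2$ in \eqref{eq:D} by $x(xz+\kappa u)(xz+\kappa'u)$ and take degrees at most $0,1,0$. Here $\kappa,\kappa'$ are two further coordinates on $V$, of index $1$. The group $N$ consists of the substitutions
$$
y\mapsto y+\beta(x)u,\quad z\mapsto z+\gamma(x)u,\qquad\deg\beta\le i,\quad\deg\gamma\le j.
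$$

\emph{Types $\rE_6,\rE_7,\rE_8$.} Give $(x,y,z)$ the degrees $(1,1,1)$, $(1,2,1)$, $(2,3,1)$ respectively, and give $u$ degree $1$. Let $F_0$ be the Weierstrass polynomial, made homogeneous of degree $3$, $4$, $6$ by means of $z$. We take all homogeneous $F\equiv F_0\bmod u$. The group $N$ consists of the graded substitutions which fix $u$ and are the identity modulo $u$.

\smallskip
In types $\rD$ and $\rE$, the coefficient of a monomial containing exactly $u^m$ has index $m$. In all types $U$ acts on $V$, with its substitutions homogenised by $z$ in types $\rD$ and $\rE$, and it normalises $N$.

\begin{lemma}\label{le:normal}
\begin{enumerate}
\item[(a)] Invert $6$ and put $a_1=a_2=a_3=0$. For $\rE_8$, invert $a_6$ as well. Then $V\cong N\times V'$, where $V'$ is an affine space with coordinates of indices $m_0,\dots,m_n$.
\item[(b)] If $R\ne\rE_8$, Lemma \ref{le:slice} applies to the action of $N$ on $V$.
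\end{enumerate}
\end{lemma}

\begin{proof}
There is nothing to prove for $\rA_n$ and $\rB_n$.

(a) For $\rD_4$, complete the square in $y$, so that $V'=\{l_1=0\}$. In the other cases, $V'$ consists of the $F$ for which $(F-F_0)|_{z=1}$ is a combination of the following monomials:
$$
\begin{array}{ll}
\rD_n:&u,\ ux,\ ux^2,\ u\mu_n,\ u^2,\ u^2x,\ \dots,\ u^2x^{n-4};\\
\rE_6:&u,\ ux,\ uxy,\ u^2,\ u^2x,\ u^2y,\ u^3;\\
\rE_7:&u,\ ux,\ u^2,\ u^2x,\ u^2x^2,\ u^3,\ u^3x,\ u^4;\\
\rE_8:&ux,\ \dots,\ u^4x,\ u^2,\ \dots,\ u^6.
\end{array}
$$
Here $\mu_n$ is $x^{n/2}$ or $x^{(n-3)/2}y$, according to the parity of $n$.

For $\rD_n$ one completes the square and uses $\gamma$ to remove $x^3,\dots,x^{j+3}$ from $l_2$. For $\rE_6$ the shifts of $x,y,z$ remove $ux^2$, $uyz$, $uy^2$. For $\rE_7$ one completes the square, and the shifts of $x,z$ remove $ux^2z$, $ux^3$. For $\rE_8$ one completes the square and the cube, and the shift of $z$ removes $uz^5$. The substitution is unique in each case. It requires division only by $2$, by $3$ and, for $\rE_8$, by $a_6$.

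(b) Give $a_m,x,y,z,u$ the degrees $m,2,3,0,-M$, and give $F$ degree $6$. For large $M$ all coordinates on $V$ and $N$ have positive degree. The origin is $F_0$ with all $a_m=0$. To find its stabiliser over a field, we put $u=1$ and denote the shifts of $x,y,z$ by $\alpha,\beta,\gamma$.

For $\rD_n$ we get $\beta(x)^2=x^3\gamma(x)^2$, so $\beta=\gamma=0$. For $\rE_6$, where $F_0=y^2z-x^3$, the coefficients of $y^2$, $z$ and $1$ give in turn $\gamma=0$, $\beta^2=0$ and $\alpha^3=0$. For $\rE_7$, where $F_0=y^2-x^3z$, the coefficient of $x^3$ gives $\gamma=0$. Then $\beta(x,z)^2=((x+\alpha)^3-x^3)z$, and the degree in $z$ forces $\beta=\alpha=0$.
\end{proof}

\begin{theorem}\label{th:inv}
For the types $\rA,\rB,\rD,\rE$ there is a $U$-equivariant isomorphism of $A$-algebras $P^N\cong\cR(L)^W$ which preserves the index. Consequently
$$
J(L)^W\cong P^{N\rtimes U}.
$$
The isomorphism is induced by an $N$-equivariant $B$-morphism $\rho\colon\widetilde T\to V$, where $\widetilde T\to T$ is an $N$-torsor. The morphism $\rho$ has finite fibres, and $\widetilde T_b\to V_b$ is dominant for every $b\in B$.
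\end{theorem}

\begin{proof}
Steps (i)--(iii) construct $\rho$. The remaining steps compare the rings.

\textbf{(i)} For $\rA_n$ we have $X=\{(p_0,\dots,p_n)\in E^{n+1}:\sum p_m=0\}$. By Abel's theorem, the bundle $\cO((n+1)o-\sum[p_m])$ on $C\times_BX$ comes from $X$. Restriction to $o$ identifies it with $\cL^{-1}$. So $T$ is the space of pairs $(p,F)$, where $F$ is a section with zero divisor $\sum[p_m]$, and we put $\rho(p,F)=F$. For $\rB_n$ we use $X=E^n$ and the divisor $\sum([p_m]+[-p_m])$. In both cases $\rho$ is $W$-invariant and has finite fibres.

\textbf{(ii)} We realise $\rE_n$ as the lattice of integral vectors $(h,p_1,\dots,p_n)$ with $3h=\sum p_m$, equipped with the form $\sum p_m^2-h^2$. For $\rD_n$ we use the same formulas with one more coordinate $p_0=h$. Then $h$ and the $p_m$ are sections of $E$ over $X$.

Embed $C_X$ in a $\PP^2$-bundle over $X$ by $\cO(2o+[h])$. Blow up the sections $p_m$ in order, each on the strict transform of $C_X$. We obtain a smooth family of rational surfaces $\cS\to X$ containing $C=C_X$ as a fibrewise anticanonical divisor. Put $d=9-n$ for $\rE_n$ and $d=8-n$ for $\rD_n$.

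The direct image of $\cO(2o+[h])$ on $X$ has determinant $h^*\cO(o)^2$, and the dualising sheaf of $C$ is trivial. Adjunction therefore gives
$$
\cO_C(C)\cong\cO_C\Bigl(6o+3[h]-\sum[p_m]\Bigr)\otimes h^*\cO(o)^{-2}.
$$
By Abel's theorem this is $\cO_C(do)$ times a bundle from $X$. Restricting to $o$, we find that the latter bundle corresponds to the form $3h^2-\sum p_m^2-2h^2$. Thus
\begin{equation}\label{eq:normalbundle}
\cO_C(C)\cong\cO_C(do)\otimes\cL^{-1}.
\end{equation}
Over $T$ we may therefore identify $\cO_C(C)$ with $\cO_C(do)$. Let $u$ be the canonical section of $\cO_\cS(C)$.

\textbf{(iii)} In type $\rE_n$ we have $d>0$. Induction on $m$ gives $H^1(\cO(mC))=0$ on every fibre of $\cS$ for $m\ge0$. So the ring $\bigoplus_m H^0(\cS,\cO(mC))$ commutes with base change, and modulo $u$ it is
$$
\bigoplus_m H^0(C,\cO(mdo))=\cO_T[x,y,z]/(F_0).
$$
Let $\widetilde T$ be the space of lifts of $x,y,z$. It is an $N$-torsor over $T$. Together with $u$ the lifts generate the ring, with a single relation $F\equiv F_0\bmod u$. This defines $\rho$.

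In type $\rD_n$, projection from $p_0$ gives a map $\pi\colon\cS\to\PP^1_X$ extending $x$. It is finite on $C$, so $R^1\pi_*\cO(mC)=0$ for $m\ge0$. For $\cF=\pi_*\cO(C)$ we have, over $T$,
$$
0\to\cO\xrightarrow{\ u\ }\cF\to\pi_*\cO_C(do)=\cO(-i)\oplus\cO(-j)\to0,
$$
where the two summands correspond to $y$ and $1$. Modulo $u$, the algebra $\bigoplus_m\pi_*\cO(mC)$ is $\Sym(\cF/u)/(F_0)$, the coordinate ring of the double cover $C$. Hence it is the quotient of $\Sym\cF$ by a single section $F$ of $(\Sym^2\cF)(n-4)$ lifting $F_0$.

If $n\ge5$, then $i,j\ge-1$. So $y$ and $1$ lift to sections $y$ of $\cF(i)$ and $z$ of $\cF(j)$. The lifts form an $N$-torsor $\widetilde T$, and $F$ has the shape \eqref{eq:D}.

If $n=4$, let $\widetilde T$ be the space of lifts of $y$. The functions $1,x$ lift uniquely to sections $z,z'$ of $\cF(-1)$, and $z'=xz+\kappa u$. The scalar $\kappa$ determines the extension $\cF$, and $H^0(\cF)$ has the basis $u,y,z,xz,xz'$. Thus $F$ is the sum of
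$$
y^2+(a_1x+a_3)yz-x^2zz'-(a_2x^2+a_4x+a_6)z^2
$$
and a unique expression $u(l_1y+l_2(x)z+l_3u-\kappa'xz')$. This is the required shape.

Multiplying a point of $T$ by $\lambda$ multiplies a coordinate of index $m$ by $\lambda^m$. The isomorphism \eqref{eq:normalbundle} is unique up to sign, so it is $U$-equivariant, and it is $\GG_m$-equivariant up to a character. Hence $\rho^*\colon P^N\to\cR(L)$ is $U$-equivariant, preserves the index, and preserves the weight up to a fixed multiple of the index.

\textbf{(iv)} Fix a geometric point of $V$. For any point of $\widetilde T$ above it, $\cS$ maps birationally onto the normal surface $F=0$. The contracted curves are orthogonal to $C=-K_\cS$, so $\cS$ is the minimal resolution of this surface. The point of $\widetilde T$ is recovered from $F$ and the exceptional classes of the blow-ups in $\Pic\cS$. These classes have prescribed self-intersection and prescribed intersection with $K_\cS$ and, in type $\rD$, with the fibre of $\pi$. The orthogonal complement of the latter classes is the negative definite lattice $L(-1)$. So there are only finitely many possibilities, and $\rho$ has finite fibres.

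By Lemma \ref{le:normal}(a), the irreducible varieties $\widetilde T_b$ and $V_b$ have the same dimension. Hence $\widetilde T_b\to V_b$ is dominant in all types, and $\rho^*$ is injective.

\textbf{(v)} In types $\rD$ and $\rE$, the group $W$ is generated by the permutations of $p_1,\dots,p_n$ and by the quadratic Cremona transformation centred at the first three blown-up points. For a general point of $X$, these operations do not change the pair $(\cS,C)$ or the map $\pi$. So $F$ changes only by $N$ and by a rescaling of $u$.

By Lemma \ref{le:normal}(a) there is a non-zero $f_1\in P^N$ of index $1$. For $f\in P^N$ of index $t$, we have just seen that $\rho^*(f/f_1^t)$ is $W$-invariant. The section $\rho^*f_1$ is invariant by \S\ref{Sec:2.2}. Hence $\rho^*f\in\cR(L)^W$.

\textbf{(vi)} By Lemma \ref{le:normal}(a) and \S\ref{Sec:2.2}, the algebras $P^N\otimes_AK$ and $\cR(L)^W\otimes_AK$ have the same Hilbert series. So for $\phi\in\cR(L)^W$ we can write $a\phi=\rho^*f$ with $0\ne a\in A$ and $f\in P^N$. Let $\varpi$ be a prime factor of $a$, and let $b$ be the generic point of $\varpi=0$. Then $f$ vanishes on $\rho(\widetilde T_b)$, hence on $V_b$. So $\varpi$ divides $f$. Cancelling all prime factors of $a$, we get $\phi\in\rho^*P^N$.
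\end{proof}

\noindent{\bf Remark.}
For $\rA_1$ we have $F=f_0+f_1x$, and we may normalise the sign so that $f_1=\phi_{-2,1}$. With $b_2=a_1^2+4a_2$ and $b_4=2a_4+a_1a_3$ one finds
$$
\phi_{0,1}=b_2f_1-12f_0,\qquad \phi_{0,1}^2-E_4\phi_{-2,1}^2=24\,(6f_0^2-b_2f_0f_1+b_4f_1^2).
$$
The last bracket is the generator $\phi_{0,2}$ of \cite{GW20}. In general, Theorem \ref{th:inv} turns the integrality of a Fourier expansion into the integrality of a polynomial.

\subsection{Wirthm\"uller's theorem over $\ZZ[1/6]$}

\begin{theorem}\label{th:W}
Let $R\ne\rE_8$ be an irreducible root system and let $\Lambda$ be a subring of $\QQ$. Then $J(L)^W\otimes\Lambda$ is a polynomial algebra on bihomogeneous generators over the ring of modular forms with coefficients in $\Lambda$ if and only if $1/6\in\Lambda$. For the types $\rA,\rB,\rD,\rE$ one can take the coordinates on $V'$ as generators.
\end{theorem}

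\begin{proof}
\textbf{(i)} Let $1/6\in\Lambda$. Then $a_1=a_2=a_3=0$ is a slice for $U$, on which $E_4=-48a_4$ and $E_6=864a_6$. For the types $\rA,\rB,\rD,\rE$ the assertion follows from Theorem \ref{th:inv} and Lemma \ref{le:normal}(a).

\textbf{(ii)} The Weyl groups of $\rC_n$, $\rG_2$, $\rF_4$ contain those of $\rD_n$, $\rA_2$, $\rD_4$ as normal subgroups $W'$, with quotient $\Gamma=S_2$, $S_2$, $S_3$. Here $n\ge3$ and $\rD_3=\rA_3$. Since $|\Gamma|$ is invertible, the generators in (i) can be modified so that they span a $\Gamma$-stable bigraded module $M$. Then
$$
J(L)^{W'}\otimes\Lambda=\Lambda[E_4,E_6]\otimes\Sym M.
$$
By Theorem \ref{th:Wir} and the Chevalley--Shephard--Todd theorem, $\Gamma$ acts on $M\otimes\CC$ as a reflection group. The algebra $\Lambda[\Gamma]$ is a product of matrix algebras over $\Lambda$. So $M$ is the sum of a trivial module and at most one further summand, which is the sign module or the standard two-dimensional module of $S_3$. These modules have polynomial rings of invariants over $\Lambda$.

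\textbf{(iii)} Conversely, suppose that the algebra is polynomial. Its generators have the weights and indices of Theorem \ref{th:Wir}. Those of negative weight vanish at $\fz=0$. The remaining one restricts, on the line through a vector of norm $2$ in $L$, to $c\phi_{0,1}$ with $c\in\Lambda$. Hence the value at $\fz=0$ of every form of positive index lies in $12\Lambda[[q]]$.

Let $\Omega$ be a non-zero $W$-orbit in $L^*$. The form $\sum_{v\in\Omega}v^2$ is proportional to $(\fz,\fz)$. So suitable powers of
$$
\prod_{v\in\Omega}\phi_{0,3}(\tau,v(\fz))\quad\text{and}\quad\prod_{v\in\Omega}\phi_{0,4}(\tau,v(\fz))
$$
lie in $J(L)^W$. Their values at $\fz=0$ are powers of $4$ and of $3$. Therefore $12\Lambda=\Lambda$.
\end{proof}

\subsection{The cuspidal fibre for root lattices}
Theorem \ref{th:inv} and Lemma \ref{le:slice} already give finite generation for irreducible root systems other than $\rE_8$. To pass to orthogonal sums and to further lattices, we need to control the fibres over $B$.

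\begin{definition}
The lattice $L$ is \emph{admissible} if $\cR(L)$ is finitely generated and all fibres of $\Spec\cR(L)\to B$ have dimension at most $n+1$. In this case we put $Y(L)=\Proj\cR(L)$.

A \emph{model} of $L$ is an integral projective $B$-scheme $Y$ containing $X$ as an open subscheme, with an ample line bundle which restricts to a positive power of $\cL$. It is \emph{tight} if $X_b$ is dense in $Y_b$ for all $b\in B$.
\end{definition}

Rescaling $L$ by a positive integer replaces $\cR(L)$ by a Veronese subring, so it does not affect admissibility. For a model $Y$, let $\delta(b)$ be the degree of the closure of $X_b$ in $Y_b$. We write $b_\circ$ for the generic point of $B$.

\begin{lemma}\label{le:tight}
Let $Y$ be a model of $L$.
\begin{enumerate}
\item[(a)] If $Y$ is tight, then $L$ is admissible. The normalisation of $Y$ is $Y(L)$ and is tight.
\item[(b)] We have $\delta(b)\le\delta(b_\circ)$, and $Y$ is tight if and only if equality holds for all $b$.
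\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every component of a fibre of $Y$ has dimension at least $n$. So tightness means that the fibres of $Y\setminus X$ have dimension less than $n$. This condition is unchanged by normalisation. Since $Y_K=X_K$, it implies that $Y\setminus X$ has codimension at least two. The section ring of the normalisation is therefore a Veronese subring of $\cR(L)$, and (a) follows.

(b) Let $b\ne b_\circ$ and $\xi\in Y_b$. Choose a discrete valuation ring $O$ of the function field of $Y$ dominating $\cO_{Y,\xi}$. The closure of the generic fibre in $Y\times_B\Spec O$ is flat over $O$. It contains $X_O$ and a section through $\xi$. Its special fibre has pure dimension $n$ and degree $\delta(b_\circ)$, and contains a base change of $X_b$ as a reduced open subscheme. So $\delta(b)\le\delta(b_\circ)$, with equality exactly when this special fibre is irreducible. If $Y$ is tight, it is irreducible. If it is irreducible, then $\xi$ lies in the closure of $X_b$.
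\end{proof}

\begin{proposition}\label{pr:root}
Every irreducible root lattice $L$ is admissible. If $L\ne\rE_8$, then $Y(L)$ is a tight model.
\end{proposition}

\begin{proof}
\textbf{(i)} Let $L\ne\rE_8$. By Lemmas \ref{le:slice} and \ref{le:normal}(b), the ring $\cR(L)^W=P^N$ is finitely generated. So $\cR(L)$ is finite over it. By Lemma \ref{le:slice}(c) and Theorem \ref{th:inv}, the map $T\to\Spec P^N$ has finite fibres and is dominant over each $b\in B$.

Hence the birational map $T\to\Spec\cR(L)$ has finite fibres. It is an open immersion by Zariski's main theorem, so $Y(L)$ is a model. The closure of $T_b$ in the fibre of $\Spec\cR(L)$ is $W$-stable and maps onto the fibre of $\Spec\cR(L)^W$. Since $W$ is transitive on the primes above a given prime, this closure is the whole fibre. Thus $Y(L)$ is tight.

\textbf{(ii)} Let $L=\rE_8$ and $J=J(L)^W$. Now $F$ is a Weierstrass polynomial whose coefficients are binary forms $\mathbf a_m(z,u)$ of degree $m$, with $\mathbf a_m(1,0)=a_m$. We have $N\rtimes U=N'\rtimes\GG_a$. Here $\GG_a$ acts by $z\mapsto z+\gamma u$, and $N'$ consists of the substitutions
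$$
x\mapsto x+\mathbf e_2,\qquad y\mapsto y+\mathbf e_1x+\mathbf e_3
$$
with binary forms $\mathbf e_m$ of degree $m$. Lemma \ref{le:slice} applies to $N'$ for the same reason as to $U$. So $P^{N'}$ is finitely generated.

The group $\SL_2$ acts on $(z,u)$ and normalises $N'$. As Sakai does over $\CC$ in \cite{Sak24}, we use the Roberts isomorphism
$$
J=(P^{N'})^{\GG_a}\cong\bigl(P^{N'}[z,u]\bigr)^{\SL_2}.
$$
It holds over $\ZZ$, because $\SL_2/\GG_a$ is the punctured plane. By Seshadri's theorem \cite{Ses77}, the invariants of $\SL_2$ in a finitely generated torsion-free $\ZZ$-algebra are finitely generated, and the quotient map is surjective. So $J$ is finitely generated and $\Spec P[z,u]\to\Spec J$ is surjective. By Lemma \ref{le:slice}(b) for $U$, the ring $\cR(L)$ is integral over the subring generated by $A$ and $J$. Hence it is finite over this subring.

\textbf{(iii)} It remains to bound the fibres for $\rE_8$. The ring $J\otimes\QQ$ has dimension $11$, and hence so has $J/p$. Suppose that $\{E_4=\Delta=0\}\subset\Spec J/p$ has a component of codimension at most one. Near its generic point, this locus is set-theoretically given by one equation. By surjectivity, its preimage in the affine space $\Spec(P/p)[z,u]$ then has a component of codimension at most one. But this preimage consists of the points where the cubic with coefficients $\mathbf a_m(z,u)$ is cuspidal. It has codimension two, because evaluation at a point $(z,u)\ne0$ is a surjective linear map to $B$. This contradiction gives $\dim J/(p,E_4,\Delta)\le9$.

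So the fibre of $\Proj\cR(L)$ over the origin of $B_{\FF_p}$ has dimension at most $8$ for every $p$. The set of $b\in B$ with a fibre of larger dimension is closed and $\GG_m$-stable. It contains none of these origins, so it is empty.
\end{proof}

\subsection{Zonotopal lattices and lattices of rank at most four}
A finite set $\Sigma\subset L^*\setminus\{0\}$ is \emph{unimodular} if each of its linearly independent subsets is part of a basis of $L^*$. We call $L$ \emph{zonotopal} if $(\fz,\fz)=\sum_{v\in\Sigma}c_vv(\fz)^2$ with $\Sigma$ unimodular and $c_v\in\QQ_{>0}$. For example, the even rescalings of $\rA_n^*$ and of the cut and flow lattices of graphs are zonotopal.

The lattice $\rD_4^*$ has twelve pairs of vectors of norm $1$, namely $\pm z_m$ and $\frac12(\pm z_1\pm z_2\pm z_3\pm z_4)$. They form a rescaled root system $\rD_4$ and split into three orthonormal frames. Put $\sigma=\frac12\sum z_m$. Up to $\mathrm O(\rD_4)=W(\rF_4)$, the sublattices of rank $1$, $2$ or $3$ generated by such vectors have the bases
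\begin{equation}\label{eq:I}
\{z_4\},\quad\{z_3,z_4\},\quad\{z_2,z_3,z_4\},\quad\{z_4,\sigma\},\quad\{z_3,z_4,\sigma\}.
\end{equation}
All of them are primitive. Four independent vectors of norm $1$ generate $\rD_4^*$ unless they form a frame. So a set of these vectors which contains no frame is unimodular.

\begin{lemma}\label{le:sub}
Let $I$ be a set of at most three independent vectors of norm $1$ in $\rD_4^*$, and let $L_I\subset\rD_4$ be their common kernel. Then the closure of $X(L_I)$ in $Y(\rD_4)$ is a tight model of $L_I$.
\end{lemma}

\begin{proof}
By \eqref{eq:I}, we may assume that $L_I$ belongs to one of the standard chains
$$
\rD_4\supset\rD_3\supset\rD_2\supset\rD_1,\qquad\rD_4\supset\rD_3\cong\rA_3\supset\rA_2\supset\rA_1.
$$
Tightness of a closure is unchanged when the ambient model is normalised. By Lemma \ref{le:tight}(a) it suffices to show, for each single step $L\supset L'$, that the closure $Y'$ of $X(L')$ in some tight model of $L$ is tight. For $\rD_2=2\rA_1$ we use $C\times_BC$, where $Y'$ is the diagonal.

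In the other steps we use $Y(L)$. In standard coordinates $(\fz,\fz)=\sum z_m^2$, and $L'$ is the kernel of one coordinate. So $\cL$ has a section $\omega$ with divisor $\sum z_m^{-1}(o)$, and $\omega$ vanishes on $Y'$. It has index $1$, so it lies in $\cR(L)^W=P^N$ and is a linear form in the coordinates of index $1$. It is non-zero on each $X_b$. Hence its zero set in $V_b$ is a hyperplane, and in particular irreducible.

By Lemma \ref{le:slice}(c), the zero set of $\omega$ in the fibre of $\Spec\cR(L)^W$ is irreducible as well. So $W$ permutes the components of $\{\omega=0\}\subset Y(L)_b$ transitively. They have dimension $n-1$, and all of them meet $X(L)_b$, since one does. Every component of $Y'_b$ has dimension at least $n-1$, so it is one of these components. Therefore it meets $Y'_b\cap X(L)_b=X(L')_b$.
\end{proof}

\begin{proposition}\label{pr:four}
If $L$ is zonotopal or has rank at most $4$, then $L$ has a tight model.
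\end{proposition}

\begin{proof}
\textbf{(i)} Let $L$ be zonotopal. The set $\Sigma$ contains a basis of $L^*$, so $X$ embeds in $C^\Sigma$. Let $Y$ be its closure, and let $H_v$ be the pull-back of $\cO(o)$ from the factor $v$. A multiple of $\sum c_vH_v$ makes $Y$ a model.

On a fibre, $H_v^2$ is numerically zero. For $I\subset\Sigma$ with $|I|=n$, the intersection number $\prod_{v\in I}H_v$ on $\overline{X_b}$ is the degree of $X_b\to E_b^I$. It is $1$ if $I$ is independent and $0$ otherwise. So $\delta(b)$ is constant, and Lemma \ref{le:tight}(b) applies.

\textbf{(ii)} Let $n\le4$. By Voronoi's reduction theory, $(\fz,\fz)=\sum c_vv^2$ with rational $c_v\ge0$, where $v$ runs over the minimal vectors, up to sign, of a perfect form on $L^*$. By the theorem of Korkine and Zolotareff, this perfect form is similar to $\rA_n$ or $\rD_4$ (see \cite[Chapters 6 and 7]{Mar03} for both facts).

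The roots of $\rA_n$ form a unimodular set, so in the first case (i) applies. In the second case we identify $L$, as a group, with $\rD_4$ so that the $v$ are the vectors of norm $1$. The sum of $v^2$ over each frame is $\sum z_m^2$. Subtracting the least coefficient in each frame, we get
$$
(\fz,\fz)=c_0\sum z_m^2+\sum_{v\in\Sigma}c'_vv^2,\qquad c'_v>0,
$$
with $\Sigma$ unimodular. By (i) we may assume that $c_0>0$.

Let $Y$ be the closure of $X$ in $Y(\rD_4)\times_BC^\Sigma$. Let $H_0$ be the pull-back of the rational ample class on $Y(\rD_4)$ which extends the bundle $\cL$ of $\rD_4$. A multiple of $c_0H_0+\sum c'_vH_v$ makes $Y$ a model. Its degree $\delta(b)$ is a fixed positive combination of the numbers
$$
\delta_I(b)=H_0^{4-|I|}\cdot\prod_{v\in I}H_v\cdot[\overline{X_b}],\qquad I\subset\Sigma,\quad |I|\le4.
$$
The number $\delta_I(b)$ is the $H_0$-degree of the generic fibre of $\overline{X_b}\to C_b^I$. It is $0$ if $I$ is dependent, and $1$ if $I$ is a basis.

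Otherwise $X_b\to E_b^I$ is a projection whose fibre over the origin is $X(L_I)_b$. The generic fibre of $\overline{X_b}\to C_b^I$ thus specialises to an effective cycle containing the closure of $X(L_I)_b$. Since $H_0$ is nef, $\delta_I(b)$ is at least the degree of the closure of $X(L_I)_b$ in $Y(\rD_4)_b$. By Lemmas \ref{le:sub} and \ref{le:tight}(b), this degree does not depend on $b$. For $b=b_\circ$ it equals $\delta_I(b_\circ)$, because the projection is then proper. Hence $\delta(b)\ge\delta(b_\circ)$, and $Y$ is tight.
\end{proof}

\subsection{Finite generation over $\ZZ$}
We can now prove the main result.

\begin{theorem}\label{th:main}
Let $L=L_1\oplus\dots\oplus L_s$ be an even positive definite lattice. Assume that each $L_m$ is a rescaled root lattice, or is zonotopal, or has rank at most $4$. Then for every subgroup $G\subset\mathrm O(L)$, the bigraded ring $J(L)^G$ of $G$-invariant weak Jacobi forms with integral Fourier coefficients is finitely generated over $\ZZ$. In particular, this holds for the Weyl invariant forms of every root system.
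\end{theorem}

\begin{proof}
We may assume that the root lattices among the $L_m$ are irreducible. All $L_m$ are then admissible, by Propositions \ref{pr:root} and \ref{pr:four} and Lemma \ref{le:tight}(a).

Let $T_m$ be the torsor attached to $L_m$, and put $\cR'=\cO(T_1\times_B\dots\times_BT_s)$. This is a normal domain graded by $\ZZ^s$. Let $S\subset\cR'$ be the normalisation of the image of $\cR(L_1)\otimes_A\dots\otimes_A\cR(L_s)$. It is finitely generated, and we claim that $S=\cR'$.

If $\mathfrak p\subset A$ is a prime of height at most one, torsion-free $A_{\mathfrak p}$-modules are flat. The K\"unneth formula then gives $S_{\mathfrak p}=\cR'_{\mathfrak p}$. By admissibility, the fibres of $\Spec S\to B$ have dimension at most $n+s$, which is the dimension of the generic fibre. By the dimension formula, every prime $\mathfrak P\subset S$ of height one therefore lies over a prime of height at most one. So $\cR'\subset S_{\mathfrak P}$ for all such $\mathfrak P$. Since $S$ is normal, the claim follows.

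The ring $\cR(L)$ is the sum of the components of $\cR'$ of degrees $(t,\dots,t)$. It is finitely generated by Gordan's lemma. By Lemma \ref{le:slice}(a) and Proposition \ref{pr:alg}, so is $J(L)=\cR(L)^U$. Noether's theorem on the invariants of a finite group completes the proof.
\end{proof}

\noindent{\bf Remark.}
We do not decide whether finite generation over $\CC$ implies finite generation over $\ZZ$ for the remaining lattices, all of which have rank at least $5$. The implication does hold after inverting finitely many primes. Indeed, choose a finitely generated subring $S\subset J(L)$ with $S\otimes\QQ=J(L)\otimes\QQ$. For almost all $p$, the ring $S/p$ is a domain and $T_{\FF_p}\to\Spec S/p$ is dominant. For these $p$ we have $S\cap pJ(L)=pS$.

\section{Weakly holomorphic forms and the number of generators}\label{Sec:4}

When $\Delta$ is inverted, no condition on the lattice is needed. For $L=\rA_1$ and weight $0$, explicit generators are given in \cite[Theorem 4.1]{GW20}.

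\begin{theorem}
For every even positive definite lattice $L$ and every $G\subset\mathrm O(L)$, the ring $J(L)^G[1/\Delta]$ and its part of weight $0$ are finitely generated over $\ZZ$.
\end{theorem}

\begin{proof}
Over $\Delta\ne0$, the scheme $X$ is an abelian scheme and $\cL$ is ample. So $\cR(L)[1/\Delta]$ is finitely generated. We apply in turn Lemma \ref{le:slice}(a), Noether's theorem and Gordan's lemma.
\end{proof}

Finally we return to weak forms. By Theorem \ref{th:W}, the ring $J(\rA_n)^W[1/6]$ is generated by $E_4$, $E_6$ and $n+1$ forms of index $1$. Over $\ZZ$ the number of generators grows at least exponentially in $n$, and their indices are unbounded. The proof reduces this to a familiar property of the invariants of an involution in characteristic $2$.

\begin{proposition}
Let $m=[n/2]$ and $1\le t\le m$. Every set of bihomogeneous generators of $J(\rA_n)^W$ contains at least $\binom mt$ forms of index $t$.
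\end{proposition}

\begin{proof}
Over $Z=\Spec\ZZ[s,(1+1728s)^{-1}]$ consider the cubic
$$
y^2+xy=x^3-36sx-s,
$$
for which $E_4=E_6=1+1728s$ and $\Delta=sE_6^2$. Let $\widehat U=U\rtimes\GG_m$, and let $\iota\in\widehat U$ be the involution $y\mapsto-y-x$. Over an algebraically closed field, a Weierstrass cubic with $E_4E_6\ne0$ is determined up to isomorphism by $\Delta/E_6^2$ and has exactly two automorphisms. So $(\widehat U/\iota)\times Z\to\{E_4E_6\ne0\}$ is birational and bijective on geometric points. It is an isomorphism by Zariski's main theorem.

Let $V_0$ be the fibre of $V$ at $s=0$, so that $V|_Z=V_0\times Z$ compatibly with $\iota$. Every $\iota$-invariant polynomial on $V_0$ thus extends to a $\widehat U$-invariant element of $P[1/E_4E_6]$. After multiplication by a power of $E_4E_6$, the extension lies in $P^U=J(\rA_n)^W$ and has the same restriction to $V_0$. Conversely, a bihomogeneous element of $P^U$ restricts to a polynomial which is $\iota$-invariant up to sign.

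The module $V_0$ has a basis consisting of the $m$ pairs $x^ay$, $-x^ay-x^{a+1}$ with $0\le a<m$, together with some powers of $x$. The involution interchanges the members of each pair and fixes the other basis vectors. Invariants of a permutation action lift from $\FF_2$ to $\ZZ$. We therefore obtain a surjection $J(\rA_n)^W\to\FF_2[V_0]^\iota$ which takes index to degree.

Grade the target by the degrees in each pair of variables and in each fixed variable. Fix $t$ of the $m$ pairs, and consider the invariants of degree $1$ in these pairs and degree $0$ in all other variables. They are sums of two-element orbits of monomials, and the parity of the number of orbits is a non-zero linear functional on them. This functional vanishes on decomposable invariants, since a product of two orbit sums in disjoint sets of variables consists of two orbits. So each of the $\binom mt$ choices contributes an independent indecomposable element of degree $t$.
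\end{proof}

\end{document}
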